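\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Sq}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\EDf}{\mathcal{ED}_{\mathsf{fin}}}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
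\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sss}{\mathfrak s}
\newcommand{\fins}{[\omega]^{<\omega}}
\newcommand{\MAD}{\textsf{MAD}}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\ShSt}{Shelah-Stepr\={a}ns}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Shelah-Stepr\={a}ns families and the splitting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the splitting number can be made arbitrarily large without destroying any \ShSt{} \MAD{} family. For every regular uncountable $\kappa$, the constructible universe has a cofinality preserving extension with $\sss=\kappa$ in which all of its \ShSt{} ideals remain \ShSt{} and all of its unbounded families remain unbounded. For $\kappa<\aleph_\omega$, any model of \CH{} can serve as the ground model. It follows that $\aaa=\omega_1$ can have a coanalytic witness while $\sss$ is arbitrarily large. The corresponding statement for tight families is false. We also prove in \ZFC{} that there is a \MAD{} family that is not Kat\v{e}tov below the ideal $\ED$.
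\end{abstract}
\maketitle

\section{Introduction and preliminaries}

A \emph{\MAD{} family} is an infinite family of infinite subsets of $\omega$ with pairwise finite intersections that is maximal with this property. Whether a \MAD{} family $\A$ stays maximal in a forcing extension depends on the ideal $\I(\A)$ generated by $\A$ and the finite sets. Such ideals are usually compared in the Kat\v{e}tov order: $\I\leq_K\J$ if there is a function $h$ with $h^{-1}(A)\in\J$ for all $A\in\I$. The family $\A$ is called \emph{$\J$-\MAD{}} if $\I(\A)\nleq_K\J$.

For $\J\subseteq\wp(\omega)$, we call $X\subseteq\fins$ \emph{$\J$-positive} if every $A\in\J$ is disjoint from some member of $X$. The next notion comes from \cite{Raghavan} and was studied systematically by Brendle, Guzm\'an, Hru\v{s}\'ak and Raghavan in \cite{BGHR}.

\begin{definition}
An ideal $\I$ on $\omega$ is \emph{\ShSt{}} if for every $\I$-positive family $X$ of non-empty finite sets, some $B\in\I$ contains infinitely many members of $X$. An almost disjoint family $\A$ is \ShSt{} if $\I(\A)$ is.
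\end{definition}

An infinite \ShSt{} family is maximal, and such families exist under \CH{}. It is shown in \cite{BGHR} that they survive a wide class of definable forcings that add no dominating reals. It is also shown there that each of them can be destroyed without adding dominating or unsplit reals. We are concerned with the opposite task, which is to add many unsplit reals and destroy none of these families.

Shelah \cite{Shelah84} obtained $\bb=\aaa=\omega_1<\sss=\omega_2$ by a countable support iteration over a model of \CH{}. In his extension the old reals are unbounded and a suitably built old \MAD{} family is maximal. Fischer and Millhouse \cite{FM} recently studied projective witnesses in models of this kind. Countable support confines these results to $\sss\leq\omega_2$. Fischer and Stepr\={a}ns \cite{FS} preserve an unbounded family of size $\kappa$ along a finite support iteration and reach $\sss=\kappa^+$. Wider gaps come from the matrix iterations of Blass and Shelah \cite{BS}, with which Brendle and Fischer \cite{BF} obtained $\bb=\aaa=\kappa<\sss=\lambda$. In a matrix iteration, however, the small families are added by the forcing, and their genericity over the rows of the matrix is what preserves them. This leaves the following question.

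\begin{problem}\label{problem}
Can $\sss$ be made larger than $\omega_2$ while a prescribed \ShSt{} family of size $\omega_1$ stays maximal, or while a prescribed unbounded family of size $\omega_1$ stays unbounded?
\end{problem}

We will see that all such families can be preserved at once. We need one combinatorial assumption on the intended size of the continuum.

\begin{definition}
$\mathsf K(\lambda)$ says that there is a family $\K$, cofinal in $([\lambda]^\omega,\subseteq)$, such that $\{b\cap c\mid c\in\K\}$ is countable for every $b\in\K$.
\end{definition}

A space is \emph{splendid} if it is $T_3$, countably compact and locally countable, and its countable subsets have countable closures. Every countable subset of such a space lies in a countable compact open set, and a countable compact Hausdorff space has only countably many clopen subsets. So the infinite compact open subsets of a splendid space of size $\lambda$ witness $\mathsf K(\lambda)$.

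\begin{proposition}[Juh\'asz, Nagy and Weiss \cite{JNW}]\label{splendid}
For $0<n<\omega$ there is a splendid space of size $\aleph_n$. If $V=L$, there is one of size $\lambda$ for every cardinal $\lambda$ of uncountable cofinality.
\end{proposition}

In an extension, we identify an ideal of the ground model with the ideal that it generates. Our main result is the following.

\begin{theorem}[\CH]\label{main}
Let $\kappa\leq\lambda$ be uncountable cardinals such that $\kappa$ is regular, $\lambda^\omega=\lambda$ and $\mathsf K(\lambda)$ holds. There is a cofinality preserving forcing extension in which:
\begin{enumerate}
\item $\sss=\kappa$ and $\cc=\lambda$.
\item Every \ShSt{} ideal of the ground model is \ShSt{}.
\item Every unbounded subset of $\omega^\omega$ of the ground model is unbounded.
\end{enumerate}
In particular, $\bb=\aaa=\omega_1$ in the extension. If items 2 and 3 are required only for $\omega_1$ many prescribed ideals and families, the forcing can be taken to be ccc.
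\end{theorem}

One consequence is a coanalytic \ShSt{} family of size $\omega_1$ together with arbitrarily large $\sss$ (Corollary~\ref{coanalytic}). The theorem is sharp in two respects. Tight families cannot be preserved in this way (Corollary~\ref{tight}), and no ccc forcing that adds an unsplit real satisfies item 3 in full (Proposition~\ref{noccc}).

Our results do not decide whether Cohen or Sacks indestructible \MAD{} families exist in \ZFC{}. We do obtain one \ZFC{} existence result. As noted in \cite{BGHR}, there are few Borel ideals $\J$ for which $\J$-\MAD{} families are known to exist, and Theorem~\ref{EDMAD} adds the eventually different ideal to the list.

The ccc part of the forcing in Theorem~\ref{main} is an ordinary finite support iteration of Mathias forcings with ultrafilters. As in \cite{Canjar, BS, GHM}, the ultrafilters are built from compact subsets of $\wp(\omega)$. What is new is that the rows of the matrix are replaced by families of reals that are closed only under positive existential definitions. These families need not contain the ground model, so the ground model can be spread over $\omega_1$ rows. Moreover, the ultrafilters need not restrict to elements of the rows. Tracking a largeness property only for existentially definable sets is familiar from computability theory, see for example \cite{Patey}.

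\section{Notation}

We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$. For an ultrafilter $\U$, the forcing $\MM(\U)$ consists of the pairs $(s,F)\in\fins\times\U$, where $(t,H)\leq(s,F)$ if $s\sqsubseteq t$, $t\setminus s\subseteq F$ and $H\subseteq F$. Its generic real $Y$ is not split by any old set, and $(s,F)$ is in the generic filter if and only if $s\sqsubseteq Y$ and $Y\setminus s\subseteq F$.

Let $\langle\PP_\alpha,\MM(\dot\U_\alpha)\mid\alpha<\delta\rangle$ be a finite support iteration. An \emph{atom} is a triple $(\beta,s,\dot F)$, where $\beta<\delta$, $s\in\fins$ and $\dot F$ is a $\PP_\beta$-name for an element of $\dot\U_\beta$. We call $\beta$ its \emph{coordinate} and $s$ its \emph{stem}, and identify it with the condition with support $\{\beta\}$ and value $(s,\dot F)$. The conditions made of finitely many atoms with distinct coordinates are dense in every $\PP_\alpha$. The generic filter on $\PP_\alpha$ is $G_\alpha$, and $\PP_\alpha/G_\gamma$ is the quotient forcing.

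We will use repeatedly that an elementary submodel $N$ of $H(\omega_1)$ contains every subset of $H(\omega)$ that is arithmetically definable from elements of $N$.

\section{Consequences of a large splitting number}

Let $P=\langle P_n\mid n\in\omega\rangle$ be a sequence of pairwise disjoint sets. We say that $X$ is \emph{wide} for $P$ if $\limsup_n|X\cap P_n|=\infty$. The ideal $\ED$ consists of the subsets of $\omega\times\omega$ that are not wide for the sequence of columns. Its restriction to $\Delta=\{(n,m)\mid m\leq n\}$ is $\EDf$. Note that $\ED\leq_K\EDf$.

\subsection{What cannot be preserved}

The next lemma is a form of the inequality $\sss\leq\textsf{cov}^*(\EDf)$, for which we claim no novelty.

\begin{lemma}\label{avoid}
Let $P$ be a sequence of pairwise disjoint finite sets, let $X$ be wide, and let $\D$ be a family of fewer than $\sss$ sets that are not wide. There is $Y\subseteq X$, almost disjoint from every member of $\D$, such that $Y$ and $X\setminus Y$ are wide.
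\end{lemma}

\begin{proof}
Among the sets $X\cap P_j$ choose non-empty $Q_0,Q_1,\dots$ of strictly increasing sizes. Let $\rho$ send the $i$-th element of $Q_n$ to $i/|Q_n|$. For $D\in\D$, the set $D\cap\bigcup_nQ_n$ is covered by the ranges of finitely many $y\in\prod_nQ_n$. Altogether this gives fewer than $\sss$ functions $y$. So there is an infinite $E\subseteq\omega$ that is not split by any of the sets $\{n\mid\rho(y(n))<q\}$ with $q\in\mathbb Q$. Each $\rho\circ y$ converges along $E$. Choose $r\in(0,1)$ different from all the limits, and let
\[
Y=\bigcup_{n\in E}\{k\in Q_n\mid|\rho(k)-r|\leq|Q_n|^{-1/2}\}.
\]
Then $Y$ meets the range of each $y$ in a finite set. For large $n\in E$, the size of $Y\cap Q_n$ is within $1$ of $2|Q_n|^{1/2}$, so $Y$ and $X\setminus Y$ are wide.
\end{proof}

Recall that $\A$ is \emph{tight} if for any countably many sets outside $\I(\A)$, a single element of $\I(\A)$ meets all of them. \ShSt{} families are tight \cite{BGHR}.

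\begin{corollary}[\CH]\label{tight}
There is a tight \MAD{} family that is not maximal in any extension satisfying $\sss>\omega_1$.
\end{corollary}

\begin{proof}
Let $P$ be a partition of $\omega$ with $|P_n|=n+1$. List all $\omega$-sequences of infinite sets in type $\omega_1$. At stage $\xi$, suppose that no term of the $\xi$-th sequence is in the ideal generated so far. Then we add a set that has at most one point in each $P_n$, meets each term infinitely, and is almost disjoint from the countably many earlier sets. Such a set is chosen one point at a time. The resulting family is maximal and tight, it has size $\omega_1$, and none of its members is wide. Now apply Lemma~\ref{avoid} in the extension.
\end{proof}

In particular, the assertion of \cite{FM} that countable support iterations of Shelah's forcing preserve tight \MAD{} families requires a further hypothesis on the family. We do not use that assertion.

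\begin{proposition}\label{noccc}
If a ccc forcing adds a real that is not split by any old set, then it bounds some unbounded family of the ground model.
\end{proposition}

\begin{proof}
Let $\dot Y$ name the real. Given $g\in\omega^\omega$ with $g(k)>k$ for all $k$, let $i_0=0$ and $i_{n+1}=g(i_n)$. As $E$ ranges over an uncountable almost disjoint family, the statements $\dot Y\subseteq^*\bigcup_{n\in E}[i_n,i_{n+1})$ are pairwise incompatible. So for some $E$, this union is forced to be almost disjoint from $\dot Y$. Let $f_g$ agree with $g$ on $\{i_n\mid n\in E\}$ and vanish elsewhere. The functions $f_g$ form an unbounded family, and in the extension $k\mapsto\min(Y\setminus k)$ eventually dominates each of them.
\end{proof}

\subsection{An $\ED$-\MAD{} family}

Lemma~\ref{avoid} can be combined with the tree technique of Shelah \cite{SANE}, in the form given in \cite{MRS}. The following result is not needed for Theorem~\ref{main}.

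\begin{theorem}\label{EDMAD}
There is an $\ED$-\MAD{} family. If $\bb\leq\sss$, there is an $\EDf$-\MAD{} family.
\end{theorem}

\begin{proof}
We treat two cases together.
\begin{itemize}
\item \emph{Case 1: $\bb\leq\sss$.} Let $\mathcal P$ be the set of sequences of pairwise disjoint finite subsets of $\omega$ whose sizes tend to infinity. For $P\in\mathcal P$, let $\J_P$ be the ideal of sets that are not wide for $P$.
\item \emph{Case 2: $\sss<\bb$.} Let $\mathcal P$ be the set of sequences of pairwise disjoint infinite subsets of $\omega$. For $P\in\mathcal P$, let $\J_P$ be the ideal of sets that have finite intersection with almost all $P_n$.
\end{itemize}
There is a family $\{S_\alpha\mid\alpha<\sss\}$ such that for all $P\in\mathcal P$ and $X\notin\J_P$, there is $\alpha$ for which neither $X\cap S_\alpha$ nor $X\setminus S_\alpha$ is in $\J_P$. In Case 1 take a block splitting family, which can be chosen of size $\max\{\bb,\sss\}$ by \cite{KW}. This means that for any infinitely many disjoint finite sets, some $S_\alpha$ contains infinitely many of them and misses infinitely many. In Case 2 take an $(\omega,\omega)$-splitting family, which can be chosen of size $\sss$ by \cite{MRS}. This means that for any sequence of infinite sets, some $S_\alpha$ and its complement each have infinite intersection with infinitely many terms. Write $S^0_\alpha=S_\alpha$ and $S_\alpha^1=\omega\setminus S_\alpha$.

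\begin{claim}\label{diagonal}
Let $X_0\supseteq X_1\supseteq\cdots$ be sets outside $\J_P$. Let $|\D|<\sss$, and suppose that each $D\in\D$ satisfies $D\cap X_n\in\J_P$ for some $n$. There is a set $A$, almost disjoint from all members of $\D$, such that $A$ and $\omega\setminus A$ are wide for $P$.
\end{claim}

\begin{proof}
Choose $j_0<j_1<\cdots$ and $Q_n\subseteq X_n\cap P_{j_n}$, of size $n$ in Case 1 and infinite in Case 2. In Case 1, no $D\in\D$ is wide for $\langle Q_n\mid n\in\omega\rangle$, and we apply Lemma~\ref{avoid}. In Case 2, since $|\D|<\bb$, there is $g\in\omega^\omega$ such that each $D\in\D$ satisfies $D\cap Q_n\subseteq g(n)$ for almost all $n$. Let $A$ consist of $n$ points from $Q_n\setminus g(n)$ for each $n$.
\end{proof}

List $\mathcal P$ in type $\cc$. We recursively choose almost disjoint sets $A$ and distinct nodes $\tau_A\in2^{<\sss}$ with $A\subseteq^*S_\alpha^{\tau_A(\alpha)}$ for all $\alpha\in\dom\tau_A$. At the stage of $P$ we do nothing if an earlier set is wide for $P$. Otherwise all earlier sets are in $\J_P$.

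For $X\notin\J_P$, let $\alpha(X)$ be the least $\alpha$ such that neither $X\cap S^0_\alpha$ nor $X\cap S^1_\alpha$ is in $\J_P$. Let $\tau(X)\in2^{\alpha(X)}$ record, for each $\alpha<\alpha(X)$, the unique $i$ with $X\cap S^i_\alpha\notin\J_P$. Put $X_\emptyset=\omega$ and $X_{\sigma^\frown i}=X_\sigma\cap S^i_{\alpha(X_\sigma)}$ for $\sigma\in2^{<\omega}$. Then $\tau(X_{\sigma^\frown i})$ extends $\tau(X_\sigma)^\frown i$. So the nodes $\tau_f=\bigcup_n\tau(X_{f\upharpoonright n})$, for $f\in2^\omega$, are pairwise incomparable. They have length less than $\sss$ because $\sss$ has uncountable cofinality.

Choose $f$ such that no earlier $\tau_A$ extends $\tau_f$. Apply Claim~\ref{diagonal} to the sets $X_{f\upharpoonright n}$, with $\D$ consisting of the sets $S_\alpha^{1-\tau_f(\alpha)}$ for $\alpha\in\dom\tau_f$ and the earlier $A$ with $\tau_A\subseteq\tau_f$. Add the resulting set to the family, with node $\tau_f$. It is almost disjoint from the remaining earlier sets as well, since their nodes are incomparable with $\tau_f$.

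No finite union of the chosen sets is cofinite, because the last of them has wide complement for a sequence for which the others are not wide. So they extend to a \MAD{} family $\A$, which has a wide member for every $P\in\mathcal P$.

Let $K_n$ be the $n$-th column of $\Delta$ in Case 1, and of $\omega\times\omega$ in Case 2. Let $h:\bigcup_nK_n\to\omega$. We need $A\in\I(\A)$ such that $h^{-1}(A)$ is wide for the columns. If there are $P\in\mathcal P$ and $n_0<n_1<\cdots$ with $P_j\subseteq h[K_{n_j}]$, take $A$ wide for $P$. Otherwise the sets $h[K_n]$ have bounded size (Case 1) or are almost all finite (Case 2). Then there are $k_n$ with $|h^{-1}(\{k_n\})\cap K_n|\to\infty$. By maximality, some $A\in\I(\A)$ contains $k_n$ for infinitely many $n$.
\end{proof}

\section{Capturing sequences}

We now start the proof of Theorem~\ref{main}. The next definition lets us handle ideals and unbounded families together.

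\begin{definition}
Let $\I$ be an ideal on $\omega$ and $\HH\subseteq\wp(\omega)$. We call $(\I,\HH)$ a \emph{\ShSt{} pair} if for any $\I$-positive families $X_n$, $n\in\omega$, some $B\in\HH$ contains a member of every $X_n$.
\end{definition}

\begin{lemma}\label{pairs}
\begin{enumerate}
\item If $\I$ is a \ShSt{} ideal, then $(\I,\I)$ is a \ShSt{} pair.
\item Let $\B$ be an unbounded family of non-decreasing functions. Identify $\omega$ with $\omega\times\omega$, let $\I$ be the ideal generated by the columns, and let $D(f)=\{(n,m)\mid m\leq f(n)\}$. Then $(\I,\{D(f)\mid f\in\B\})$ is a \ShSt{} pair.
\end{enumerate}
\end{lemma}

\begin{proof}
It is proved in \cite[Section 3]{BGHR} that if $\I$ is \ShSt{} and the $X_n$ are $\I$-positive families of non-empty sets, then some $B\in\I$ contains infinitely many members of each $X_n$. This gives item 1, since families containing $\emptyset$ can be ignored.

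For item 2 and $k\leq n$, choose $s_{k,n}\in X_k$ missing the first $n$ columns. Let $g(n)$ bound the second coordinates of the points of $\bigcup_{k\leq n}s_{k,n}$. Take $f\in\B$ with $f(n)\geq g(n)$ for infinitely many $n$. For each such $n$ and all $k\leq n$ we have $s_{k,n}\subseteq D(f)$.
\end{proof}

\begin{definition}\label{capturing}
A \emph{capturing sequence} is a sequence $\langle(N_\zeta,\J_\zeta,B_\zeta)\mid\zeta<\omega_1\rangle$ with the following properties:
\begin{enumerate}
\item The $N_\zeta$ are increasing countable elementary submodels of $H(\omega_1)$.
\item $\J_\zeta\subseteq N_\zeta\cap\wp(\omega)$, $B_\zeta\subseteq\omega$, and $B_\zeta\in N_\eta$ whenever $\zeta<\eta$.
\item Every $\J_\zeta$-positive $X\in N_\zeta$ has a member contained in $B_\zeta$.
\item $\bigcup_{\zeta<\omega_1}N_\zeta=H(\omega_1)$.
\end{enumerate}
It \emph{serves} the pair $(\I,\HH)$ if there are uncountably many $\zeta$ with $\J_\zeta\subseteq\I$ and $B_\zeta\in\HH$.
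\end{definition}

\begin{lemma}[\CH]\label{serve}
Any $\omega_1$ many \ShSt{} pairs are served by a single capturing sequence. There is a $\sigma$-closed forcing of size $\omega_1$ that adds a capturing sequence serving all \ShSt{} pairs of the ground model.
\end{lemma}

\begin{proof}
Consider the sequences of countable length that satisfy items 1--3 of Definition~\ref{capturing}, ordered by end extension. This forcing is $\sigma$-closed and has size $\omega_1$.

Let $p$ be a condition, $x\in H(\omega_1)$, and $(\I,\HH)$ a \ShSt{} pair. Take a countable $N\prec(H(\omega_1),\in,\I)$ with $p,x\in N$, and let $\J=\I\cap N$. By elementarity, every $\J$-positive $X\in N$ is $\I$-positive. So some $B\in\HH$ contains a member of each such $X$, and $p^\frown(N,\J,B)$ is a condition. The second assertion now follows by density, and the first by a recursion of length $\omega_1$.
\end{proof}

\section{The ultrafilter}

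Fix a capturing sequence in $V$. In this section we work in an arbitrary extension of $V$ with the same $\omega_1$.

\begin{definition}
Let $X,X_0,\dots,X_{k-1}\subseteq H(\omega)$, where $k=0$ is allowed. We say that $X$ is \emph{$\zeta$-enumerable from} $X_0,\dots,X_{k-1}$ if there is $W\in N_\zeta$ such that
\[
X=\{t\mid(v_0,\dots,v_{k-1},t)\in W\text{ for some finite }v_0\subseteq X_0,\dots,v_{k-1}\subseteq X_{k-1}\}.
\]
A \emph{system of rows} is an increasing sequence $\langle\R_\zeta\mid\zeta<\omega_1\rangle$ of families of subsets of $H(\omega)$ such that every set $\zeta$-enumerable from members of $\R_\zeta$ belongs to $\R_\zeta$. The system is \emph{captured} if for every $\zeta$, every $\J_\zeta$-positive $X\in\R_\zeta$ has a member contained in $B_\zeta$.
\end{definition}

For $X\subseteq\fins$, let $\C(X)$ be the set of all $C\subseteq\omega$ that meet every member of $X$. This is a compact subset of $\wp(\omega)$, which is empty if $\emptyset\in X$. Given an ultrafilter $\U$, we call $X$ \emph{$\U$-large} if every $F\in\U$ contains a member of $X$. Taking complements, we see that $X$ is $\U$-large if and only if $\C(X)\subseteq\U$.

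For $Z\subseteq\fins\times\fins$ and $T\subseteq\omega$, let
\[
Z\langle T\rangle=\{e\mid(e,t)\in Z\text{ for some }t\subseteq T\}.
\]
In the application, $(e,t)\in Z$ will mean that adding $e$ to the stem of a condition allows us to force $t$ into a given family.

\begin{proposition}\label{ultrafilter}
Let $\langle\R_\zeta\mid\zeta<\omega_1\rangle$ be a captured system of rows. There is a non-principal ultrafilter $\U$ with the following property. Whenever $Z\in\R_\zeta$ is a subset of $\fins\times\fins$ and $Z\langle\omega\setminus A\rangle$ is $\U$-large for all $A\in\J_\zeta$, the family $Z\langle B_\zeta\rangle$ is $\U$-large.
\end{proposition}

\begin{proof}
Call a collection $\X$ of subsets of $\fins$ \emph{consistent} if any finitely many sets from $\bigcup_{X\in\X}\C(X)$ have infinite intersection. We define $\X_\zeta$ and $\Y_\zeta$ by recursion on $\zeta<\omega_1$. Let $\X_\zeta$ be a maximal consistent subcollection of $\R_\zeta$ that includes $\X_\eta\cup\Y_\eta$ for all $\eta<\zeta$. Let
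\[
\Y_\zeta=\{Z\langle B_\zeta\rangle\mid Z\in\R_\zeta\text{ and }Z\langle\omega\setminus A\rangle\in\X_\zeta\text{ for all }A\in\J_\zeta\}.
\]
Since $B_\zeta\in N_{\zeta+1}$, we have $\Y_\zeta\subseteq\R_{\zeta+1}$. Consistency has finite character, so by Zorn's lemma the recursion can be carried out once we prove the following.

\begin{claim}
$\X_\zeta\cup\Y_\zeta$ is consistent.
\end{claim}

\begin{proof}
Fix $m\in\omega$. Call a finite sequence $(Y_0,\dots,Y_j)$ of subsets of $\fins$ \emph{good} if $C_0\cap\dots\cap C_j\nsubseteq m$ whenever $C_i\in\C(Y_i)$ for all $i\leq j$. Enlarging the $Y_i$ preserves goodness. The tuples $(C_0,\dots,C_j)$ with intersection contained in $m$ form a compact set, and $\C(Y_i)$ is the intersection of the clopen sets $\C(v)$ for finite $v\subseteq Y_i$. Hence $(Y_0,\dots,Y_j)$ is good if and only if $(v_0,\dots,v_j)$ is good for some finite $v_i\subseteq Y_i$. For finite families, goodness is decided by a finite computation, since it suffices to consider $C_i\subseteq\bigcup v_i$.

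Let $X_1,\dots,X_k\in\X_\zeta$, and let $Z_1,\dots,Z_l$ be as in the definition of $\Y_\zeta$. Repetitions are allowed in both lists. Put
\[
T=\{t\in\fins\mid(X_1,\dots,X_k,Z_1\langle t\rangle,\dots,Z_l\langle t\rangle)\text{ is good}\}.
\]
By the previous paragraph, $T$ is $\zeta$-enumerable from $X_1,\dots,X_k,Z_1,\dots,Z_l$. So $T\in\R_\zeta$.

Let $A\in\J_\zeta$. All terms of $(X_1,\dots,X_k,Z_1\langle\omega\setminus A\rangle,\dots,Z_l\langle\omega\setminus A\rangle)$ belong to $\X_\zeta$, so this sequence is good. Finite subfamilies of its terms witness this, and therefore some finite $t\subseteq\omega\setminus A$ is in $T$. Thus $T$ is $\J_\zeta$-positive.

Since the system is captured, some $t\in T$ is contained in $B_\zeta$. It follows that $(X_1,\dots,X_k,Z_1\langle B_\zeta\rangle,\dots,Z_l\langle B_\zeta\rangle)$ is good. As $m$ and the two lists were arbitrary, the claim follows.
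\end{proof}

Let $\U$ be any non-principal ultrafilter that includes $\C(X)$ for all $X\in\bigcup_\zeta\X_\zeta$. Let $Z\in\R_\zeta$ be as in the statement, and let $A\in\J_\zeta$. Since $A\in N_\zeta$, the family $Z\langle\omega\setminus A\rangle$ belongs to $\R_\zeta$. It is $\U$-large, so adding it to $\X_\zeta$ keeps that collection consistent. By maximality it belongs to $\X_\zeta$. Hence $Z\langle B_\zeta\rangle\in\Y_\zeta\subseteq\X_{\zeta+1}$, and this family is $\U$-large.
\end{proof}

\section{The iteration}

Keep the capturing sequence fixed, assume $\mathsf K(\lambda)$, and let $\delta$ be an ordinal of cardinality $\lambda$. We will define a system of rows in every intermediate model of an iteration of length $\delta$.

\subsection{Supports}

The way in which two countable supports overlap can code any real of the ground model. If the supports are to be used in the same row, that real must lie in the row too. This is the only place where $\mathsf K(\lambda)$ is needed.

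For partial functions $x,y$ on $\omega$, their \emph{join} is the partial function given by $2n\mapsto x(n)$ and $2n+1\mapsto y(n)$.

\begin{lemma}\label{supports}
There is an increasing sequence $\langle\Sq_\zeta\mid\zeta<\omega_1\rangle$ of sets of partial functions from $\omega$ to $\delta$ with the following properties:
\begin{enumerate}
\item Every such partial function is in some $\Sq_\zeta$, and $\emptyset\in\Sq_0$.
\item $\Sq_\zeta$ is closed under joins and under restrictions to sets in $N_\zeta$.
\item If $x\in\Sq_\zeta$ and $\alpha\leq\delta$, then $\{(m,n)\mid x(m)=x(n)\}$ and $\{n\mid x(n)<\alpha\}$ belong to $N_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transfer a witness of $\mathsf K(\lambda)$ to a family $\K\subseteq[\delta]^\omega$. For $b\in\K$, fix a bijection $e_b:\omega\to b$, and let $m<_bn$ mean $e_b(m)<e_b(n)$. Call $b$ \emph{$\zeta$-small} if $N_\zeta$ contains $<_b$ and each of the countably many sets $e_b^{-1}(c)$ with $c\in\K$. Every $b\in\K$ is $\zeta$-small for all large $\zeta$. Let $\Sq_\zeta$ consist of the functions
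\[
n\mapsto e_{b_{i(n)}}(j(n)),
\]
where $b_0,\dots,b_{k-1}$ are $\zeta$-small, and $i,j\in N_\zeta$ are partial functions on $\omega$ with the same domain and with values in $k$ and $\omega$ respectively. Item 1 holds because $\K$ is cofinal and the $N_\zeta$ cover $H(\omega_1)$. Item 2 is immediate.

For item 3, let $b$ and $c$ be $\zeta$-small. The relation $\{(m,n)\mid e_b(m)=e_c(n)\}$ is the unique isomorphism between the well-orders $(e_b^{-1}(c),<_b)$ and $(e_c^{-1}(b),<_c)$. So it is in $N_\zeta$ by elementarity. The set $\{n\mid e_b(n)<\alpha\}$ is either $\omega$ or the set of $<_b$-predecessors of an integer, so it is in $N_\zeta$ as well. The sets in item 3 are arithmetical in $i$, $j$ and finitely many sets of these two kinds.
\end{proof}

\subsection{The rows}

Let $\PP_\alpha$, with $\alpha\leq\delta$, be a finite support iteration of Mathias forcings with ultrafilters.

\begin{definition}
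A \emph{list below $\alpha$} consists of a set $L\subseteq\omega$, atoms $a_n=(\beta_n,s_n,\dot F_n)$ with $\beta_n<\alpha$ for $n\in L$, and a \emph{table} $D\subseteq L\times\omega\times[L]^{<\omega}$, all in $V$, such that:
\begin{enumerate}
\item If $(n,k,u)\in D$, then $\beta_m<\beta_n$ for all $m\in u$.
\item For all $n\in L$ and $k\in\omega$, it is forced that $k\in\dot F_n$ if and only if there is $u$ with $(n,k,u)\in D$ and $\{a_m\mid m\in u\}\subseteq\dot G_{\beta_n}$.
\end{enumerate}
An atom may occur several times. The list is \emph{$\zeta$-tame} if $\langle\beta_n\mid n\in L\rangle\in\Sq_\zeta$, and both $\langle s_n\mid n\in L\rangle$ and $D$ are in $N_\zeta$. Its \emph{trace} in $V[G_\alpha]$ is $\{n\in L\mid a_n\in G_\alpha\}$.

In $V[G_\alpha]$, let $\R^\alpha_\zeta$ be the family of sets that are $\zeta$-enumerable from the trace of a $\zeta$-tame list below $\alpha$.
\end{definition}

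If a list is $\zeta$-tame, then by Lemma~\ref{supports} so is its restriction to the atoms with coordinate less than a given $\gamma$.

\begin{lemma}\label{rows}
In $V[G_\alpha]$, the sequence $\langle\R^\alpha_\zeta\mid\zeta<\omega_1\rangle$ is a system of rows, and every subset of $H(\omega)$ belongs to one of them.
\end{lemma}

\begin{proof}
The families clearly increase. Two $\zeta$-tame lists can be placed on the even and the odd numbers, each with its own table, and the result is $\zeta$-tame. So any finitely many members of $\R^\alpha_\zeta$ are $\zeta$-enumerable from a single trace. Since $\zeta$-enumerability is transitive, we have a system of rows.

Let $\dot X$ name a subset of $H(\omega)$. For each $t\in H(\omega)$, choose a maximal antichain among the conditions that are made of atoms and force $t\in\dot X$. For each atom $(\beta,s,\dot F)$ that occurs and each $k$, do the same in $\PP_\beta$ for the statement $k\in\dot F$. Repeat this $\omega$ times. By the countable chain condition only countably many atoms occur. Enumerating them gives a list, whose table comes from the antichains, and a set $W\in V$ that enumerates $X$ from the trace. For all large $\zeta$ the list is $\zeta$-tame and $W\in N_\zeta$.
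\end{proof}

\subsection{Preservation}

Let $(*)_\alpha$ be the statement that $\PP_\alpha$ forces the system $\langle\R^\alpha_\zeta\mid\zeta<\omega_1\rangle$ to be captured. We define the iteration recursively, proving $(*)_\alpha$ as we go. Given $(*)_\alpha$, we let $\dot\U_\alpha$ name an ultrafilter obtained by applying Proposition~\ref{ultrafilter} to this system, and put $\PP_{\alpha+1}=\PP_\alpha*\MM(\dot\U_\alpha)$.

The only list below $0$ is empty, so $\R^0_\zeta\subseteq N_\zeta$. Thus $(*)_0$ is item 3 of Definition~\ref{capturing}.

\begin{lemma}\label{successor}
$(*)_\alpha$ implies $(*)_{\alpha+1}$.
\end{lemma}

\begin{proof}
Fix a $\zeta$-tame list below $\alpha+1$ and $W\in N_\zeta$. We may assume that $W\subseteq[L]^{<\omega}\times\fins$. Let $\dot X$ name the set of all $t$ such that $(u,t)\in W$ for some subset $u$ of the trace. Work in $V[G_\alpha]$, and suppose that $(s,F)\in\MM(\U_\alpha)$ forces $\dot X$ to be $\J_\zeta$-positive. We find an extension of $(s,F)$ that forces a subset of $B_\zeta$ into $\dot X$.

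Let $L_0=\{n\in L\mid\beta_n<\alpha\}$ and $L_1=L\setminus L_0$. Let $g=\{n\in L_0\mid a_n\in G_\alpha\}$, so that $g\in\R^\alpha_\zeta$. For $n\in L_1$, let $F_n\in\U_\alpha$ be the value of $\dot F_n$. The table shows that $\{(n,k)\mid n\in L_1,\ k\in F_n\}$ is $\zeta$-enumerable from $g$.

Let $Z$ be the set of pairs $(e,t)$, with $e$ finite and above $s$, for which there is $u$ such that:
\begin{enumerate}
\item $(u,t)\in W$ and $u\cap L_0\subseteq g$.
\item For all $n\in u\cap L_1$, we have $s_n\sqsubseteq s\cup e$ and $(s\cup e)\setminus s_n\subseteq F_n$.
\end{enumerate}
These requirements use only finitely many positive facts about $g$ and the $F_n$. So $Z\in\R^\alpha_\zeta$.

Let $A\in\J_\zeta$ and $H\in\U_\alpha$. The condition $(s,F\cap H)$ forces that some member of $\dot X$ misses $A$. Hence there are $(u,t)\in W$ and $(s',F')\leq(s,F\cap H)$ such that $t\cap A=\emptyset$, $u\cap L_0\subseteq g$, and $(s',F')\leq(s_n,F_n)$ for all $n\in u\cap L_1$. Then $s'\setminus s$ is a subset of $H$ that belongs to $Z\langle\omega\setminus A\rangle$. Thus $Z\langle\omega\setminus A\rangle$ is $\U_\alpha$-large for all $A\in\J_\zeta$.

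By the choice of $\U_\alpha$, there is $(e,t)\in Z$ with $e\subseteq F$ and $t\subseteq B_\zeta$. Let $u$ witness that $(e,t)\in Z$. Then $(s\cup e,F\cap\bigcap_{n\in u\cap L_1}F_n)$ extends $(s,F)$ and forces $t\in\dot X$.
\end{proof}

At a limit stage we pass to the set of possible elements of a name, as in the usual preservation theorems for finite support iterations. We have to check that this set stays in the same row.

\begin{lemma}\label{limit}
If $\alpha\leq\delta$ is a limit ordinal and $(*)_\gamma$ holds for all $\gamma<\alpha$, then $(*)_\alpha$ holds.
\end{lemma}

\begin{proof}
Fix a $\zeta$-tame list below $\alpha$, and let $W$ and $\dot X$ be as in the previous proof. Suppose that $p\in\PP_\alpha$ forces $\dot X$ to be $\J_\zeta$-positive. Choose $\gamma<\alpha$ with $p\in\PP_\gamma$, and work in $V[G_\gamma]$ with $p\in G_\gamma$. Let $g=\{n\in L\mid\beta_n<\gamma,\ a_n\in G_\gamma\}$, so that $g\in\R^\gamma_\zeta$.

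Call a finite $v\subseteq L$ \emph{sound} if the following hold:
\begin{enumerate}
\item If $n\in v$ and $\beta_n<\gamma$, then $n\in g$.
\item If $m,n\in v$ and $\beta_m=\beta_n\geq\gamma$, then one of $s_m,s_n$ is an initial segment of the other, and for every $k\in s_m\setminus s_n$ there is $w\subseteq v$ with $(n,k,w)\in D$.
\end{enumerate}

\begin{claim}\label{sound}
A finite $u\subseteq L$ is contained in a sound set if and only if some condition of $\PP_\alpha/G_\gamma$ forces all the atoms $a_n$, $n\in u$, into the generic filter.
\end{claim}

\begin{proof}
Let $v\supseteq u$ be sound. We go upwards through the finitely many coordinates $\beta\geq\gamma$ that occur in $v$. Suppose that $q\in\PP_\beta/G_\gamma$ forces all $a_n$ with $n\in v$ and $\beta_n<\beta$ into the generic filter. At the first coordinate the trivial condition does this, by item 1. Let $v_\beta=\{n\in v\mid\beta_n=\beta\}$, and let $s$ be the longest of the stems $s_n$ with $n\in v_\beta$. By item 2 and the properties of the table, $q$ forces $s\setminus s_n\subseteq\dot F_n$ for all $n\in v_\beta$. So $q^\frown(s,\bigcap_{n\in v_\beta}\dot F_n)$ also forces the atoms $a_n$ with $n\in v_\beta$ into the generic filter. After the last coordinate we have the required condition.

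Conversely, suppose that such a condition exists, and take a generic $G_\alpha\supseteq G_\gamma$ containing it. Then $u$ is a subset of the trace, and we enlarge it inside the trace. Let $\beta$ be the largest coordinate $\geq\gamma$ that occurs in $u$, if there is one. The stems at $\beta$ are initial segments of the same generic real, so they are comparable. If $m,n\in u$ have coordinate $\beta$ and $k\in s_m\setminus s_n$, then $k\in F_n$. So there is a subset $w$ of the trace with $(n,k,w)\in D$. Add one such $w$ for each of the finitely many triples $(m,n,k)$. Only atoms with coordinate less than $\beta$ are added.

Now treat in the same way the largest coordinate in $[\gamma,\beta)$ that occurs in the enlarged set, and continue. The coordinates treated strictly decrease, so the process stops after finitely many steps. The final set is sound, and this fact is absolute to $V[G_\gamma]$.
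\end{proof}

Let $X'$ be the set of all $t$ such that $(u,t)\in W$ for some subset $u$ of a sound set. Item 2 in the definition of soundness refers only to the stems, the table, the relation $\beta_m=\beta_n$ and the set $\{n\mid\beta_n<\gamma\}$. By tameness and Lemma~\ref{supports}, all of these are in $N_\zeta$. So $X'$ is $\zeta$-enumerable from $g$, and $X'\in\R^\gamma_\zeta$.

By Claim~\ref{sound}, $X'$ is the set of all $t$ that some condition of $\PP_\alpha/G_\gamma$ forces into $\dot X$. Hence $X'$ is $\J_\zeta$-positive. By $(*)_\gamma$, some $t\in X'$ is contained in $B_\zeta$. Therefore some extension of $p$ forces $t\in\dot X$.
\end{proof}

This completes the construction of $\PP_\delta$, and $(*)_\delta$ holds. We obtain:

\begin{proposition}\label{preserve}
Suppose that the capturing sequence serves $(\I,\HH)$. In $V[G_\delta]$, for every $\I$-positive family $X$ of non-empty finite sets, some $B\in\HH$ contains infinitely many members of $X$.
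\end{proposition}

\begin{proof}
By Lemma~\ref{rows} there is $\zeta$ such that $X\in\R^\delta_\zeta$, $\J_\zeta\subseteq\I$ and $B_\zeta\in\HH$. For every $m$, the family $\{t\in X\mid t\cap m=\emptyset\}$ is in $\R^\delta_\zeta$. It is $\I$-positive, and hence $\J_\zeta$-positive. By $(*)_\delta$ it has a member contained in $B_\zeta$.
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem~\ref{main}]
First use the $\sigma$-closed forcing of Lemma~\ref{serve} to add a capturing sequence that serves all \ShSt{} pairs of the ground model. This preserves cofinalities and adds no countable sets of ordinals, so $\mathsf K(\lambda)$ and $\lambda^\omega=\lambda$ still hold. If only $\omega_1$ many ideals and families are prescribed, omit this step and use the first part of Lemma~\ref{serve}. Now force with the ccc poset $\PP_\delta$, where $\delta$ is the ordinal product $\lambda\cdot\kappa$.

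The ordinal $\delta$ has cardinality $\lambda$ and cofinality $\kappa$. The usual count of names gives $\cc=\lambda$. Fewer than $\kappa$ subsets of $\omega$ lie in some $V[G_\alpha]$ with $\alpha<\delta$, and none of them splits the Mathias real added at $\alpha$. So $\sss\geq\kappa$. The Cohen reals added at $\kappa$ many limit stages cofinal in $\delta$ form a splitting family. So $\sss=\kappa$.

Item 2 follows from Lemma~\ref{pairs} and Proposition~\ref{preserve}.

For item 3, let $\B$ be unbounded in the ground model. Replacing each $f\in\B$ by $n\mapsto\max_{m\leq n}f(m)$ does not affect unboundedness in any model, so we may assume that the members of $\B$ are non-decreasing. Let $h\in\omega^\omega$ be in the extension. The family $\{\{(n,h(n)+1)\}\mid n\in\omega\}$ is positive for the ideal generated by the columns. By Lemma~\ref{pairs} and Proposition~\ref{preserve}, there is $f\in\B$ such that $D(f)$ contains infinitely many of its members. That is, $f(n)>h(n)$ for infinitely many $n$.

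Finally, the ground model satisfies \CH{}, so it has an unbounded family and a \ShSt{} \MAD{} family of size $\omega_1$. They witness $\bb=\aaa=\omega_1$ in the extension.
\end{proof}

\begin{corollary}\label{coanalytic}
For every regular uncountable $\kappa$ there is a ccc extension of $L$ in which $\sss=\cc=\kappa$, the constructible reals are unbounded, and there is a $\Pi^1_1$ \ShSt{} \MAD{} family of size $\omega_1$.
\end{corollary}

\begin{proof}
In $L$, carry out the \CH{} construction of a \ShSt{} \MAD{} family $\A$, making $<_L$-least choices. Then $\A$ is $\Sigma^1_2$ in every forcing extension of $L$. By Proposition~\ref{splendid}, we may apply the ccc version of Theorem~\ref{main}, with $\lambda=\kappa$, to $\I(\A)$ and $\omega^\omega\cap L$.

In the extension we use the coding of T\"ornquist \cite{Tornquist}. By uniformization, there is a function $x\mapsto y_x$ from $\A$ to $2^\omega$ with $\Pi^1_1$ graph. Let $x(n)$ be the $n$-th element of $x$. Split $3\times x$ into the two sets
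\[
(\{i\}\times x)\cup\{(2,x(n))\mid y_x(n)=i\},\qquad i<2.
\]
Each of them computes both $x$ and $y_x$, so these sets form a $\Pi^1_1$ almost disjoint family on $3\times\omega$. Its ideal consists of the sets whose projection to $\omega$ is in $\I(\A)$. Positive families project to positive families, so this ideal is \ShSt{}.
\end{proof}

We finish with the questions that these arguments leave open.

\begin{problem}
\begin{enumerate}
\item Is $\mathsf K(\lambda)$ needed for the ccc version of Theorem~\ref{main}?
\item Is it consistent that $\bb=\omega_1$ and $\aaa>\omega_2$?
\item Does $\sss<\bb$ imply that there is an $\EDf$-\MAD{} family?
\end{enumerate}
\end{problem}

\end{document}
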